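\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\un}[1]{\widetilde{#1}}
\newcommand{\unun}[1]{\widetilde{\widetilde{#1}}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\before}{\;\mathit{Before}\;}
\newcommand{\Yes}{\mathit{Yes}}
\newcommand{\No}{\mathit{No}}
\newcommand{\quit}{\mathit{quit}}
\newcommand{\problem}[2]{\par\medskip\noindent\fbox{\parbox{0.96\linewidth}{%
  \textbf{Instance} #1\\ \textbf{Task} #2}}\par\medskip}

\title{Decisive Markov Chains via a Zero-One Law\\ and a Parity Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

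\begin{abstract}
\noindent
A Markov chain is \emph{decisive} w.r.t.\ a set $F$ if almost every run visits
$F$ or a state from which $F$ is unreachable. Abdulla, Ben Henda and Mayr
introduced this notion and applied it to probabilistic lossy channel systems
(PLCS), probabilistic vector addition systems with states (PVASS) and
probabilistic noisy Turing machines (PNTM). We give a short proof of their main
results.

1. The criteria for decisiveness, the graph conditions for probabilities $0$
and $1$, and the termination of path enumeration all come from one classical
zero-one law.

2. The impossibility of computing Tarski-algebra formulas for the exact
probabilities comes from a pairing of runs, with no limits and no error
estimates. Each system simulates a machine in such a way that any fault turns a
parity bit into a fair coin.

The pairing also answers a question that they left open: in all three models it
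is undecidable whether a control-state is reached with probability at least
$1/2$.
\end{abstract}

\section{Introduction}

\paragraph{Verification of infinite Markov chains.}
The basic quantities in probabilistic verification are the probability
$\Pr(\Diamond F)$ of visiting a set $F$ and the probability
$\Pr(\Box\Diamond F)$ of visiting it infinitely often. One can ask whether they
equal $0$ or $1$, ask for approximations, or ask for their exact values.
Abdulla, Ben Henda and Mayr \cite{ABM07} treated all three questions for
infinite chains. Their main results are collected in the following statement,
where $\un F$ is the set of states that cannot reach $F$. The other terms are
defined in Sections~\ref{sec:classes} and~\ref{sec:models}.

\begin{main}[\cite{ABM07}]\leavevmode
\begin{enumerate}
\item[(A)] A chain that has a finite attractor, or is globally coarse w.r.t.\
$F$, is decisive w.r.t.\ $F$. This covers PLCS with any $F$, PVASS with
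upward-closed $F$, and PNTM with $F$ given by control-states.
\item[(B)] For a chain decisive w.r.t.\ $F$, the transition graph determines
whether $\Pr(\Diamond F)=1$ and whether $\Pr(\Box\Diamond F)=1$. If the chain is
also decisive w.r.t.\ $\un F$, the graph determines whether
$\Pr(\Box\Diamond F)=0$.
\item[(C)] For effective chains, path enumeration approximates
$\Pr(\Diamond F)$ under decisiveness w.r.t.\ $F$, and $\Pr(\Box\Diamond F)$ under
decisiveness w.r.t.\ $F$ and $\un F$.
\item[(D)] For each of the three models, no algorithm constructs a formula of
$(\mathbb R,+,*,\le)$ that defines $\Pr(\Diamond F)$, or $\Pr(\Box\Diamond F)$, as
a function of the numerical parameters of the system. This holds even if $F$ is
given by control-states.
\end{enumerate}
\end{main}

\paragraph{Earlier work.}
Finite attractors were used for PLCS in \cite{AR03,BS03}, and path enumeration
in \cite{IN97,Rab03}. Since \cite{ABM07}, decisiveness has been extended to
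general state spaces \cite{BBBC18}, characterized by recurrence \cite{FHY23},
and related to statistical model checking \cite{BBH24}. Recent papers handle
infinite branching \cite{FFFY26} and bound the depth of exploration in advance
\cite{FFY26}. These developments concern (A)--(C). For (D) we know only the
original proof. It consists of three reductions, each of which estimates the
probability of a simulation error, lets a parameter tend to zero, and expresses
the limit by quantifying over that parameter.

\paragraph{Our contribution.}
We prove (A)--(D), and the consequences listed in Table~\ref{tab}, without using
any result of \cite{ABM07}.
\begin{itemize}
\item A single lemma replaces the separate arguments for attractors, for
global coarseness and for strong decisiveness. It also gives the finite
attractor of a PLCS. Parts (B) and (C) then take a few lines each, and one
algorithm serves both objectives. The lemma itself is classical; compare the
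zero-one law of Hart, Sharir and Pnueli \cite{HSP83}.

\item For (D) we let the simulation errors cancel. The system carries one extra
bit, which is $0$ at the end of a faithful simulation. Faulty simulations come
in pairs with equal probabilities and opposite bits. So the final bit is biased
exactly when the simulated machine halts, and the parameters never have to vary.
For counters, the bit-flipping gadget is adapted from Jan\v car's proof that
bisimilarity of Petri nets is undecidable \cite{Jan95}, and is grafted onto the
weak simulation of \cite{ABM07}. For channels we use a one-time pad \cite{Sha49}.

\item This argument proves more than (D). It shows that
$\Pr(\Diamond F)\ge 1/2$ is undecidable for targets given by control-states,
which \cite{ABM07} leaves open for all three models. We know of no earlier proof
of this.
\end{itemize}
One entry of Table~\ref{tab} has a stronger hypothesis than its counterpart in
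\cite{ABM07}. Remark~\ref{rem:cfl} shows that the original entry is false as
stated.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
 & \textbf{PLCS} & \textbf{PVASS} & \textbf{PNTM}\\ \hline
Decide $\Pr(\Diamond F)=0$ & eff.\ representable & constraint sets & control sets\\
Decide $\Pr(\Diamond F)=1$ & regular & control sets & control sets\\
Decide $\Pr(\Box\Diamond F)=1$ & eff.\ representable & upward-closed & control sets\\
Decide $\Pr(\Box\Diamond F)=0$ & eff.\ representable & --- & control sets\\ \hline
Approximate $\Pr(\Diamond F)$ & eff.\ representable & upward-closed & control sets\\
Approximate $\Pr(\Box\Diamond F)$ & eff.\ representable & --- & control sets\\ \hline
\end{tabular}
\caption{Target sets for which each problem is solvable. A dash marks a case
that is left open in \cite{ABM07} and not treated here.}
\label{tab}
\end{table}

\section{Transition Systems and Markov Chains}

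Let $\M$ be a Markov chain on a countable set $S$, and let $\Pr_s$ be its measure
on runs from $s$. Its \emph{transition graph} has an edge for each step of
positive probability. For $X\subseteq S$, we write $\Pre(X)$ for the states with
an edge into $X$, and $\Pre^*(X)$ for the states with a path, possibly of length
zero, into $X$. Put $\un X=S\setminus\Pre^*(X)$. We write $s\models Y\before X$
if some path from $s$ ends in $Y$ and has no earlier state in $X$.

Two facts are used throughout. The set $\un X$ is disjoint from $X$ and cannot be
left. Every finite path has positive probability, so $\Pr_s(\Diamond X)=0$ iff
$s\in\un X$.

\section{Classes of Markov Chains}\label{sec:classes}

\begin{defi}
A set $A$ is an \emph{attractor} if $\Pr_s(\Diamond A)=1$ for all $s$. With
respect to a set $F$, the chain $\M$ is
\begin{itemize}
\item \emph{decisive} if $F\cup\un F$ is an attractor;
\item \emph{strongly decisive} if $\Pr_s(\Box\Diamond F\vee\Diamond\un F)=1$ for
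all $s$;
\item \emph{globally coarse} if there is $\alpha>0$ with
$\Pr_s(\Diamond F)\ge\alpha$ for all $s\notin\un F$.
\end{itemize}
\end{defi}

\begin{lem}[Zero-one law]\label{lem:01}
If $\Pr_s(\Diamond R)\ge\alpha>0$ for all $s$, then $\Pr_s(\Box\Diamond R)=1$ for
all $s$.
\end{lem}
\begin{proof}
Let $h(s)\le1-\alpha$ be the probability that a run from $s$ avoids $R$ forever,
and let $h_n(s)$ be the probability that its first $n$ states avoid $R$. The
Markov property gives $h(s)\le(1-\alpha)h_n(s)$. Since $h_n(s)\to h(s)$, we get
$h(s)=0$ for all $s$. By the Markov property again, the runs that avoid $R$ from
time $n$ on form a null set. Take the union over $n$.
\end{proof}

\begin{thm}\label{thm:dec}
If $\M$ has a finite attractor, is globally coarse w.r.t.\ $F$, or is decisive
w.r.t.\ $F$, then it is strongly decisive, and hence decisive, w.r.t.\ $F$.
\end{thm}
\begin{proof}
The set $R=F\cup\un F$ is reachable from every state. Each hypothesis bounds
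$\Pr_s(\Diamond R)$ from below. A finite attractor $A$ gives the bound
$\min_{a\in A}\Pr_a(\Diamond R)>0$, by conditioning on the first visit to $A$.
Global coarseness gives $\alpha$, and decisiveness gives $1$. By
Lemma~\ref{lem:01}, almost every run visits $R$ infinitely often. Such a run
visits $\un F$ or visits $F$ infinitely often.
\end{proof}

\section{System Models and their Properties}\label{sec:models}

Each model has a finite set $Q$ of control-states and finitely many transitions,
with positive integer weights of total $W$. Some transition is always enabled,
and an enabled transition is chosen with probability proportional to its weight.
A \emph{control set} consists of all states whose control-state lies in a given
subset of $Q$. In algorithmic statements, all parameters are rational. The lemmas
of this section, together with Theorem~\ref{thm:dec}, prove (A).

\subsection{Vector Addition Systems}

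A state of a \emph{PVASS} is a control-state with a vector of counters in
$\mathbb N$. A transition moves between control-states and adds $-1$, $0$ or $1$
to each counter. It is enabled if no counter would become negative. States with
the same control-state are ordered componentwise, and upward-closed sets are
given by their minimal elements. The next lemma is the standard backward search
\cite{ACJT00}.

\begin{lem}\label{lem:vass}
If $F$ is upward-closed, then $\Pre^*(F)$ is upward-closed and computable, and
the chain is globally coarse w.r.t.\ $F$.
\end{lem}
\begin{proof}
Put $F_0=F$ and $F_{n+1}=F_n\cup\Pre(F_n)$. These sets are computable and
upward-closed, since an enabled transition stays enabled in larger states. By
Dickson's lemma, $F_{N+1}=F_N$ for some $N$, and then $F_N=\Pre^*(F)$. Take
$\alpha=W^{-N}$.
\end{proof}

A \emph{constraint set} is a Boolean combination of control sets and conditions
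$c\ge k$, where $c$ is a counter and $k\in\mathbb N$. Upward-closed sets and
their complements are examples. Like \cite{ABM07}, we use the following form of
the VASS reachability theorem. It is needed only for the three qualitative PVASS
entries of Table~\ref{tab}.

\begin{thm}[\cite{May84,Jan90}]\label{thm:reach}
It is decidable whether a given constraint set is reachable from a given state of
a VASS.
\end{thm}

\subsection{Probabilistic Lossy Channel Systems}

A \emph{PLCS} has finitely many FIFO channels over a finite alphabet, and a loss
rate $\lambda\in(0,1)$. A transition sends a message ($!m$), receives a message
from the head of a channel ($?m$), or leaves the channels alone. Transitions
alternate with \emph{loss steps}, in which each message disappears independently
with probability $\lambda$. A state consists of a control-state, the channel
contents, and a flag. The flag says whether a loss step comes next (a \emph{loss
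state}) or a transition does (a \emph{discrete state}). Initial states are loss
states, and target sets ignore the flag.

\begin{lem}\label{lem:attr}
The states with at most $2/\lambda$ messages form a finite attractor.
\end{lem}
\begin{proof}
Start in any state, and let $\ell_n$ be the expected number of messages after
the $n$th loss step. Then $\ell_{n+1}\le(1-\lambda)(\ell_n+1)$, so
$\ell_n\le1/\lambda$ for large $n$. By Markov's inequality, the set is reached
with probability at least $1/2$. Apply Lemma~\ref{lem:01}.
\end{proof}

Drift arguments of this kind appear in \cite{BBS06a,FFY26}. We turn to the
transition graph, where the method is that of \cite{AJ96,BBS06b}. Order states
with equal control-state and flag by the subword relation on each channel, and
write $X{\uparrow}$ for the upward closure of $X$. A set is \emph{regular} if it
is a finite union of sets specified by a control-state, a flag, and a regular
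language for each channel. Regular sets are effectively closed under Boolean
operations, upward closure and $\Pre$. A target set is \emph{effectively
representable} if we can compute its minimal elements and test membership in it.
(The membership test is implicit in \cite{ABM07}, whose algorithm performs it.)

\begin{lem}\label{lem:lcs}\leavevmode
\begin{enumerate}
\item[(a)] For regular $X$ and $Y$, the set of states satisfying $Y\before X$ is
regular and computable. In particular, so is $\un Y$.
\item[(b)] For effectively representable $F$, membership in $\un F$ is decidable,
and $\unun F$ is regular and computable.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $Z_0=Y$ and $Z_{n+1}=Y\cup(\Pre(Z_n)\setminus X)$. The increasing
sequence $Z_n{\uparrow}$ stabilizes by Higman's lemma. The loss states of
$Z_{n+1}$ depend only on $Z_n{\uparrow}$, and its discrete states depend only on
the loss states of $Z_n$. So $Z_n$ stabilizes too, at the required set.

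(b) The set $G=F{\uparrow}$ is regular and computable. A path from a loss state
to $G$ can be turned into a path to $F$ by appending a loss step or enlarging its
final one. So $\un F$ and $\un G$ contain the same loss states. A discrete state
is in $\un F$ iff it is outside $F$ and all its successors, which are loss
states, are in $\un G$. Finally, neither $\un F$ nor $\un G$ can be left, and
every second state of a run is a loss state. Hence they are reachable from the
same states, that is, $\unun F=\unun G$.
\end{proof}

\subsection{Noisy Turing Machines}

A \emph{PNTM} is a Turing machine with $m$ tapes, alphabet $\Gamma$, weighted
transitions and noise level $\epsilon\in(0,1]$. In each step, every scanned cell
is first replaced by a uniformly random symbol, independently with probability
$1-(1-\epsilon)^k$. Here $k\ge1$ is the \emph{age} of the cell: the number of
steps since it was last scanned, or since the start. The state records the ages.
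Then a transition matching the control-state and the scanned symbols is taken.
If exactly one transition always matches, the machine is an \emph{NTM}
\cite{AC05}. The \emph{control graph} has an edge $q\to r$ whenever some
transition leads from $q$ to $r$.

\begin{lem}\label{lem:ntm}
For control sets $F$ and $X$, the set $\un F$ is a computable control set, the
condition $s\models F\before X$ is decidable, and the chain is globally coarse
w.r.t.\ $F$.
\end{lem}
\begin{proof}
Whatever the tapes contain, each edge out of the current control-state is taken
with probability at least $\beta=(\epsilon/|\Gamma|)^m/W$. So both reachability
questions are questions about the finite control graph, and we can take
$\alpha=\beta^{|Q|}$.
\end{proof}

\section{Qualitative Reachability and Repeated Reachability}

\problem{A chain $\M$, a state $s$ and a set $F$.}
{Determine whether $\Pr_s(\Diamond F)$, or $\Pr_s(\Box\Diamond F)$, equals $0$ or
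$1$.}

Let $\M$ be decisive w.r.t.\ $F$, and let $E$ be the event that the run enters
$\un F$ without having visited $F$. Then
\begin{equation}\label{eq}
\Pr\nolimits_s(\Diamond F)=1-\Pr\nolimits_s(E),\qquad
\Pr\nolimits_s(\Box\Diamond F)=1-\Pr\nolimits_s(\Diamond\un F).
\end{equation}
Indeed, in each equation the two events are disjoint, because no run visits $F$
after $\un F$. Their union has probability $1$, by decisiveness and by strong
decisiveness (Theorem~\ref{thm:dec}) respectively. This gives (B).

\begin{thm}\label{thm:qual}
Let $\M$ be decisive w.r.t.\ $F$.
\begin{enumerate}
\item[(a)] $\Pr_s(\Diamond F)=1$ iff $s\not\models\un F\before F$.
\item[(b)] $\Pr_s(\Box\Diamond F)=1$ iff $s\in\unun F$.
\item[(c)] If $\unun F$ is reachable from $s$, then $\Pr_s(\Box\Diamond F)>0$.
The converse holds if $\M$ is also decisive w.r.t.\ $\un F$.
\end{enumerate}
\end{thm}
\begin{proof}
The events $E$ and $\Diamond\un F$ have positive probability iff some finite path
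witnesses them, so \eqref{eq} gives (a) and (b). The first half of (c) follows
from (b). If $\unun F$ is unreachable, decisiveness w.r.t.\ $\un F$ gives
$\Pr_s(\Diamond\un F)=1$, and \eqref{eq} gives the second half.
\end{proof}

\begin{cor}
The qualitative problems are decidable in the cases shown in Table~\ref{tab}.
\end{cor}
\begin{proof}
The first row asks whether $s\in\un F$, and the other three are covered by
Theorem~\ref{thm:qual}. Lemmas~\ref{lem:lcs} and~\ref{lem:ntm} decide these
conditions for PLCS and PNTM. For PVASS, the first and third rows ask whether the
constraint sets $F$ and $\un F$ are reachable, so Lemma~\ref{lem:vass} and
Theorem~\ref{thm:reach} apply. For the second row, compute $\un F$, delete the
transitions out of the control-states of $F$, and test whether $\un F$ is still
reachable.
\end{proof}

\begin{rem}\label{rem:cfl}
Theorem~5.6 of \cite{ABM07} asserts that $\Pr(\Diamond F)=1$ is decidable for
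PLCS and all effectively representable $F$. These include context-free sets
\cite{Cou91}, for which the assertion fails. Take a PLCS that repeatedly either
sends any letter of $\Sigma$ or moves to $q$, and that moves from $q$ to a sink.
Let $F$ consist of the states at $q$ whose channel content lies in a context-free
language $L$. Then $\Pr(\Diamond F)=1$ iff $L=\Sigma^*$, which is undecidable.
\end{rem}

\section{Approximate Quantitative Analysis}

\problem{A chain $\M$, a state $s$, a set $F$ and a rational $\delta>0$.}
{Find a rational $\theta$ such that $[\theta,\theta+\delta]$ contains
$\Pr_s(\Diamond F)$, or $\Pr_s(\Box\Diamond F)$.}

Call $\M$ \emph{effective} w.r.t.\ $F$ if membership in $F$ and in $\un F$ is
decidable, and each state has a finite, computable list of successors with
rational probabilities. \emph{Path enumeration} \cite{IN97} with target $F$
explores the paths from $s$ breadth-first, starting with $\Yes=\No=0$. If a path
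ends in $F$, its probability is added to $\Yes$. If it ends in $\un F$, its
probability is added to $\No$. Only the remaining paths are extended. The search
stops once $\Yes+\No\ge1-\delta$. The next theorem is (C).

\begin{thm}
If $\M$ is effective and decisive w.r.t.\ $F$, path enumeration with target $F$
stops, and $\theta=\Yes$ approximates $\Pr_s(\Diamond F)$. If $\M$ is effective
and decisive w.r.t.\ both $F$ and $\un F$, path enumeration with target $\un F$
stops, and $\theta=\No$ approximates $\Pr_s(\Box\Diamond F)$.
\end{thm}
\begin{proof}
With target $F$ we always have $\Yes\le\Pr_s(\Diamond F)\le1-\No$. After depth
$n$, the sum $\Yes+\No$ is the probability of visiting $F\cup\un F$ within $n$
steps, which tends to $1$ by decisiveness. This proves the first claim. Applied to
$\un F$, it shows that the search stops with
$\No\le1-\Pr_s(\Diamond\un F)\le\No+\delta$. Now use \eqref{eq}.
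\end{proof}

With the lemmas of Section~\ref{sec:models}, this yields the last two rows of
Table~\ref{tab}.

\section{Exact Quantitative Analysis}

\problem{A system, an initial state $s$ and a control set $F$.}
{Determine whether $\Pr_s(\Diamond F)\ge1/2$.}

\begin{thm}\label{thm:exact}
Fix rationals $\lambda,\epsilon\in(0,1)$. This problem is undecidable for PVASS
with two counters, for PLCS with one channel and loss rate $\lambda$, and for NTM
with one tape and noise level $\epsilon$. It remains so if all weights are $1$
and $F$ cannot be left.
\end{thm}

\begin{proof}
In each case we start from a machine $M$ with initial control-state $q_0$ and a
halting control-state $h\ne q_0$ that has no outgoing transitions. We build a
system with all weights $1$ whose control-states are pairs $(q,b)$, where
$b\in\{0,1\}$ is the \emph{parity bit}. It starts in $(q_0,0)$ and idles at
$(h,0)$ and $(h,1)$. Let $H_b$ be the control set of $(h,b)$. The transitions
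will be symmetric under complementing the bit.

From every state, $H_0\cup H_1$ will be reached with probability bounded away
from zero, and hence almost surely by Lemma~\ref{lem:01}. A \emph{history} is a
record, of positive probability, of all the random choices made from the start
until the first visit to $H_0\cup H_1$. Its \emph{result} is the final bit. The
probabilities of the histories sum to $1$. We divide the histories into
\emph{faithful} and \emph{faulty} ones so that:
\begin{enumerate}
\item[(i)] faithful histories have result $0$, and one exists iff $M$ halts;
\item[(ii)] there is an involution on the faulty histories that preserves the
probability and complements the result.
\end{enumerate}
If $\gamma$ is the total probability of the faithful histories, it follows that
\[
\Pr(\Diamond H_1)=\frac{1-\gamma}{2}.
\]
This is at least $1/2$ iff $M$ does not halt. It remains to give the three
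systems.

\medskip\noindent\textbf{PVASS.}
Let $M$ be a two-counter machine started with both counters zero; halting is
undecidable \cite{Min67}. The instruction ``$q$: increment $c$ and go to $r$''
becomes $(q,b)\xrightarrow{c+1}(r,b)$. The instruction ``$q$: if $c=0$ go to $r$,
else decrement $c$ and go to $r'$\,'' becomes
\[
(q,b)\xrightarrow{c-1}(r',b),\qquad
(q,b)\to(q^?,b)\to(r,b),\qquad
(q^?,b)\xrightarrow{c-1}(q^!,b)\xrightarrow{c+1}(r,1-b),
\]
where $q^?$ and $q^!$ are new. For every control-state $q\ne h$ of $M$, add
$(q,b)\to(\quit,b)$. Add also $(\quit,b)\to(h,0)$ and $(\quit,b)\to(h,1)$. From
any state, $H_0\cup H_1$ is reached within three steps with probability at least
$W^{-3}$.

Let $U$ consist of the states at $\quit$, and the states at some $q^?$ in which
the tested counter is positive. A history is faulty if it visits $U$. A faithful
history never quits and enters $q^?$ only when the tested counter is zero. So it
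follows the computation of $M$ and never changes the bit. Conversely, a halting
computation gives a faithful history. This is (i).

From a state in $U$ there are exactly two ways to reach the next control-state of
$M$. Each has probability $1/2$, and the states they lead to differ only in the
bit. For (ii), take the other way at the first visit to $U$, and continue as
before with the bit complemented.

\medskip\noindent\textbf{PLCS.}
Let $M$ be a finite automaton with one perfect FIFO channel, initially empty. Say
that $M$ halts if it can reach $h$ with an empty channel; this is undecidable
\cite{BZ83}. From every $q\ne h$, add a transition to $h$ that sends some
message. This does not affect halting, since it leaves the channel nonempty. Now
attach a \emph{pad} $e\in\{0,1\}$ to every message. For all $b$ and $e$, the
transitions $q\xrightarrow{!m}r$, $q\xrightarrow{?m}r$ and $q\to r$ of $M$ become
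\[
(q,b)\xrightarrow{!(m,e)}(r,b\oplus e),\qquad
(q,b)\xrightarrow{?(m,e)}(r,b\oplus e),\qquad
(q,b)\to(r,b).
\]
The added sends are always enabled, so $H_0\cup H_1$ is reached with probability
at least $1/W$.

A history is faithful if every message sent is also received. Such a history
follows a halting computation of $M$. Its result is $0$, because each pad is
added to the bit twice. Conversely, a halting computation gives a faithful
history, as $\lambda<1$. This is (i).

In a faulty history, consider the first message that is sent but never received.
Complement its pad, and complement the bit from that send onwards. Keep the same
transitions of $M$, the same other pads, and the same lost positions. The changed
pad is never read, so we obtain another history. It has the same probability,
because the number of enabled transitions and the probabilities of losses depend
on neither the bit nor the pads. The same message is still the first one never
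received, so this is the involution required in (ii).

\medskip\noindent\textbf{NTM.}
Let $M$ be a deterministic Turing machine started on a blank tape, which stops
only at $h$. Add to its alphabet $\Gamma$ a symbol $\star$ that it never writes
and on which it moves to $h$. The NTM has alphabet $\Gamma\times\{0,1\}$, and the
second component is initially $0$ in every cell. Suppose that $M$, reading $a$ at
$q$, writes $a'$ and enters $r$. Then the NTM, reading $(a,e)$ at $(q,b)$, writes
$(a',0)$, makes the same head move, and enters $(r,b\oplus e)$. In any step, noise
produces a $\star$ with probability at least $\epsilon/|\Gamma|$, and this leads
to $H_0\cup H_1$.

A history is faulty if noise replaces some cell, even by the symbol it already
holds. A faithful history follows $M$ and reads only $e=0$. Conversely, a halting
computation gives a faithful history, as $\epsilon<1$. This is (i). For (ii),
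complement the component $e$ of the first symbol produced by noise, and complement
the bit from that step onwards. The two symbols are equally likely and are
overwritten in the same step. So the tape and the ages evolve as before, and the
probability is unchanged.
\end{proof}

Part (D), which is Theorems~9.1, 9.3 and~9.4 and Remark~9.5 of \cite{ABM07},
follows in a stronger form: the formula may depend on the parameters in any
computable way.

\begin{cor}
For each of PVASS, PLCS and (P)NTM, no algorithm turns a system, a state $s$ and
a control set $F$ into a formula $\Phi(p)$ of $(\mathbb R,+,*,\le)$ that defines
$\Pr_s(\Diamond F)$. The same holds for $\Pr_s(\Box\Diamond F)$, and for formulas
with further free variables for the weights, the loss rate or the noise level.
\end{cor}
\begin{proof}
Substitute the rational values of the parameters for any further variables. By
Tarski's theorem \cite{Tar51}, we could then decide the sentence
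$\exists p\,(\Phi(p)\wedge p+p\ge1)$, contradicting Theorem~\ref{thm:exact}. If $F$
cannot be left, then $\Diamond F$ and $\Box\Diamond F$ have the same probability.
\end{proof}

The same PVASS gives the remaining undecidability result,
\cite[Theorem~5.4]{ABM07}.

\begin{cor}
For each rational $\rho\in(0,1]$, it is undecidable whether a PVASS reaches a
given upward-closed set with probability $\rho$.
\end{cor}
\begin{proof}
The set $U$ above is upward-closed, and $\Pr(\Diamond U)=1-\gamma$. Start that
PVASS with probability $\rho$, and otherwise go to a new sink. Then $U$ is reached
with probability $\rho(1-\gamma)$, which equals $\rho$ iff $M$ does not halt.
\end{proof}

\section{Conclusions and Future Work}

The probabilistic content of the positive results on decisive chains is
Lemma~\ref{lem:01}. The negative results need only that a fault can be made to
randomize one bit. This rules out exact comparison with a threshold, and with it
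the first of the three scenarios at the end of Section~9 of \cite{ABM07}, namely
effective but non-uniform expressibility. We have not addressed whether the
individual probabilities are algebraic, nor the two PVASS problems marked by
dashes in Table~\ref{tab}.

\end{document}
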